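# Twisted conformal blocks for arbitrary finite groups, and Borel–Weil–Bott for parahoric torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Kumar identified twisted conformal blocks with generalized theta functions under three hypotheses: the curve is smooth, the finite group $\Gamma$ stabilizes a Borel subalgebra, and $|\Gamma|$ divides the level. We extend the identification to nodal curves, arbitrary $\Gamma$ and arbitrary level, and we compute all higher cohomology. Along the way we remove the Borel hypothesis from their propagation, factorization and local freeness theorems. We also prove the Borel–Weil–Bott theorem for every generically simple, simply connected parahoric group scheme, including the ramified ones. As a consequence we obtain the twisted analogue of Teleman's Lie algebra homology vanishing theorem without restrictions.

## 1. Introduction

### 1.1. Setting

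We work over $\mathbb C$. Let $G$ be a simple, simply connected group with Lie algebra $\mathfrak g$. Let a finite group $\Gamma$ act on $\mathfrak g$, and fix a level $c\ge1$.

A *pointed $\Gamma$-curve* $(\Sigma,\vec q)$ is a reduced projective curve with a $\Gamma$-action and smooth points $q_1,\dots,q_s$. We require that no nontrivial element fixes a component pointwise, and that the orbits $\Gamma q_i$ are distinct and together meet every irreducible component. A node $r$ is *balanced* if $\Gamma_r$ preserves its two branches and acts on their tangent lines by inverse characters.

A smooth point $p$ carries a twisted affine Lie algebra. Its irreducible integrable highest weight modules $\mathcal H(\lambda)$ of level $c$ are indexed by a finite set $D_{c,p}$ of highest weights of $\mathfrak g^{\Gamma_p}$-modules $V(\lambda)$. For $\lambda_i\in D_{c,q_i}$ put
$$\mathcal V_\Sigma(\vec q,\vec\lambda)=\big[\mathcal H(\vec\lambda)\big]_{\mathfrak g[\Sigma\setminus\Gamma\vec q]^\Gamma},\qquad \mathcal H(\vec\lambda)=\textstyle\bigotimes_i\mathcal H(\lambda_i).$$
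The dual $\mathcal V^\dagger_\Sigma(\vec q,\vec\lambda)$ is the space of twisted conformal blocks.

### 1.2. Previous results

**Factorization.** Hong and Kumar [HK1, Theorems A, B, D] prove propagation, factorization and local freeness on the compactified Hurwitz stack when $\Gamma$ stabilizes a Borel subalgebra. They ask whether this hypothesis can be removed. It also appears in the Verlinde formula of Deshpande and Mukhopadhyay [DM]. For smooth curves there are ways around it [HK2, BP], but these do not give factorization at nodes.

**Theta functions.** [HK1, Theorem E] identifies $\mathcal V^\dagger_\Sigma$ with the sections of a line bundle under the three hypotheses in the abstract. For smooth curves, the Picard group and $H^0$ are now known for all parahoric group schemes, by Damiolini, Hong and Gao [DH] and by Balaji and Pandey [BP]. For singular curves, the untwisted identification is due to Belkale and Fakhruddin [BF].

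**Higher cohomology.** Teleman [T2] proved Borel–Weil–Bott for $\mathrm{Bun}_G$. Balaji and Pandey [BP] deduce a parahoric version, answering a question of Pappas and Rapoport [PR2] in the split case. They use a Hecke correspondence with a group scheme that is semisimple over the whole curve. No such model exists if the generic fibre is ramified, as happens when some $\Gamma_p$ acts by an outer automorphism.

**Lie algebra homology.** The Kac–Walton and Verlinde formulas of [HK2] assume a twisted analogue of Teleman's vanishing theorem [T1]. In [HK3] it is proved for "special" automorphisms other than triality, for points far apart, and under a bound on the weights which the authors note is not optimal.

### 1.3. New results

No hypothesis is made on the action of $\Gamma$ on $\mathfrak g$.

**Theorem 1.** *Let $(\Sigma,\vec q)$ be a pointed $\Gamma$-curve.*

*(a) Let $p_1,\dots,p_a\notin\Gamma\vec q$ be smooth points in distinct orbits, and let $V(\mu_j)$ be finite-dimensional irreducible $\mathfrak g^{\Gamma_{p_j}}$-modules. If all $\mu_j\in D_{c,p_j}$, the canonical map*
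$$\big[\mathcal H(\vec\lambda)\otimes V(\vec\mu)\big]_{\mathfrak g[\Sigma\setminus\Gamma\vec q]^\Gamma}\longrightarrow \mathcal V_\Sigma\big((\vec q,\vec p),(\vec\lambda,\vec\mu)\big)$$
*is an isomorphism. Otherwise its source is zero.*

*(b) Let $r$ be a balanced node, $\Sigma'$ the normalization along $\Gamma r$, and $r',r''$ the points over $r$. The factorization map of [HK1] is an isomorphism*
$$\mathcal V_\Sigma(\vec q,\vec\lambda)\cong\bigoplus_{\mu\in D_{c,r''}}\mathcal V_{\Sigma'}\big((\vec q,r',r''),(\vec\lambda,\mu^*,\mu)\big).$$

*(c) The sheaf of twisted covacua is locally free on the compactified Hurwitz stack $\overline{\mathcal HM}_{g,\Gamma,\eta}$.*

Let $X$ be a smooth connected projective curve. A *parahoric group scheme* $\mathcal G$ on $X$ is a smooth affine group scheme with connected fibres, which is parahoric at every point and has absolutely simple, simply connected generic fibre. Fix a nonempty finite set $S$ outside which $\mathcal G$ is reductive, and put $\mathfrak g_{\rm out}=H^0(X\setminus S,\operatorname{Lie}\mathcal G)$. A line bundle on $\mathrm{Bun}_{\mathcal G}$ has an affine weight $\Lambda_x$ at each $x\in S$ (see §3). Write $w\cdot\Lambda=w(\Lambda+\rho)-\rho$.

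**Theorem 2.** *Let $L$ be any line bundle on $\mathrm{Bun}_{\mathcal G}$. Suppose that for each $x\in S$ there is an affine Weyl group element $w_x$ with $w_x\cdot\Lambda_x$ dominant. Then $H^*(\mathrm{Bun}_{\mathcal G},L)$ is concentrated in degree $\sum_x\ell(w_x)$, where it is*
$$\operatorname{Hom}_{\mathfrak g_{\rm out}}\Big(\bigotimes_{x\in S}\mathcal H(w_x\cdot\Lambda_x),\ \mathbb C\Big).$$
*If some $w_x$ does not exist, all cohomology vanishes.*

Now let $(\Sigma,\vec q)$ be connected, with at worst balanced nodes. Let $P_i\subset G^{\Gamma_{q_i}}$ be the stabilizer of the highest weight line of $V(\lambda_i)$. Let $\mathrm{Parbun}(\Sigma)$ be the stack of $\Gamma$-equivariant $G$-bundles $E$ such that every fibre $E_p$ has a $\Gamma_p$-fixed point, together with reductions of the $G^{\Gamma_{q_i}}$-torsors $E_{q_i}^{\Gamma_{q_i}}$ to $P_i$. For smooth $\Sigma$ this is the stack of [HK1, Theorem E]. Assume
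$$0\in D_{c,p}\quad\text{for every smooth point }p\notin\Gamma\vec q.\tag{$*$}$$
This loses nothing: if $(*)$ fails, then $\mathcal V_\Sigma(\vec q,\vec\lambda)=0$ by Theorem 1(a). Condition $(*)$ holds at every level if all ramified smooth points are marked, so it holds on the whole compactified Hurwitz stack.

**Theorem 3.** *There is a line bundle $\mathfrak L(c,\vec\lambda)$ on $\mathrm{Parbun}(\Sigma)$, equal to that of [HK1] whenever the latter is defined, such that*
$$H^0\big(\mathrm{Parbun}(\Sigma),\mathfrak L(c,\vec\lambda)\big)\cong\mathcal V^\dagger_\Sigma(\vec q,\vec\lambda).$$
*More generally, as graded vector spaces,*
$$H^*\big(\mathrm{Parbun}(\Sigma),\mathfrak L(c,\vec\lambda)\big)\cong\mathcal V^\dagger_\Sigma(\vec q,\vec\lambda)\otimes\bigotimes_r H^*_{\rm sing}\big(G((z))^{\Gamma_r}/G[[z]]^{\Gamma_r},\mathbb C\big).$$
*Here $r$ runs over the orbits of nodes, and $z$ is a parameter on a branch at $r$. In particular the higher cohomology vanishes if $\Sigma$ is smooth.*

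**Theorem 4.** *Let $\sigma$ be any automorphism of $\mathfrak g$ of finite order $m$, acting on $\mathbb P^1$ by a rotation of order $m$ of the coordinate $t$. Let $\lambda\in D_{c,0}$ and $\nu\in D_{c,\infty}$. Let $z_1,\dots,z_n\in\mathbb C^\times$ lie in distinct orbits, and let $\mu_j\in D_{c,z_j}$. Then for all $i>0$,*
$$H_i\Big((t^{-1}\mathfrak g[t^{-1}])^\sigma,\ \mathcal H(\lambda)\otimes V(\nu)_\infty\otimes\bigotimes_jV(\mu_j)_{z_j}\Big)^{\mathfrak g^\sigma}=0,$$
*where subscripts denote evaluation modules.*

The Picard group and $H^0$ for smooth curves are inputs here, and we claim no novelty for them.

### 1.4. Notation

We follow [HK1, §2] and [Ka, Chapter 8]. For $\sigma^m=1$, the affine algebra is $\mathfrak g((z))^\sigma\oplus\mathbb CC$, with cocycle $\frac1m\operatorname{Res}\langle dX,Y\rangle$. Its Chevalley generators are $e_i=x_iz^{s_i}$ and $f_i=y_iz^{-s_i}$, where $s_i\ge0$ and $(x_i,h_i,y_i)$ is an $\mathfrak{sl}_2$-triple in $\mathfrak g$. The affine node is $i=o$. Put $\alpha_i^\vee=[e_i,f_i]$.

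A weight $\lambda$ of $\mathfrak g^\sigma$ defines an affine weight $\hat\lambda$ of level $c$ by
$$\hat\lambda(\alpha_i^\vee)=\lambda(h_i)+\langle x_i,y_i\rangle\, s_ic/m .$$
It belongs to $D_c$ exactly when $\hat\lambda$ is dominant integral.

## 2. Proof of Theorem 1

We use the smooth part of the dual of $\mathcal H(\vec\lambda)$, as in [TUY] and [HK1, Lemma 5.6]. Hong and Kumar use a $\Gamma$-stable Borel subalgebra to prove integrability. We show that finite-dimensionality alone implies it.

Let $\mathfrak l=\bigoplus_{j=1}^a\mathfrak g((z_j))^{\sigma_j}$. Let $\hat{\mathfrak l}=\mathfrak l\oplus\mathbb CC$, with the sum of the cocycles, and let $\mathfrak l_n=\bigoplus_j(z_j^n\mathfrak g[[z_j]])^{\sigma_j}$ for $n\ge0$.

**Lemma 2.1.** *Let $M$ be an $\hat{\mathfrak l}$-module of level $c$, and let $M_n$ be the subspace killed by $\mathfrak l_n$. If $M=\bigcup_nM_n$ and every $M_n$ is finite-dimensional, then $M$ is a direct sum of integrable highest weight modules $\mathcal H(\vec\mu)$.*

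*Proof.* The algebra $\mathfrak l_0/\mathfrak l_n$ acts on $M_n$. The $e_i$ and $\alpha_i^\vee$ generate a solvable Lie algebra of operators on $M_n$, and $2e_i=[\alpha_i^\vee,e_i]$. By Lie's theorem, all sufficiently long products of the $e_i$ kill $M_n$.

Let $f=yz^{-s}$ be one of the $f_i$, and choose $k$ with $(\operatorname{ad}y)^k=0$ on $\mathfrak g$. Put $n'=n+ks+1$. For $X\in\mathfrak l_{n'}$, all the elements $(\operatorname{ad}f)^jX$ lie in $\mathfrak l_n$: no central term occurs, and they vanish for $j\ge k$. So for $v\in M_n$ and every $d\ge0$,
$$Xf^dv=\sum_j\binom dj f^{d-j}\big((-\operatorname{ad}f)^jX\big)v=0 .$$
Hence all $f^dv$ lie in the finite-dimensional space $M_{n'}$.

If $v$ is a generalized eigenvector of $\alpha_i^\vee$, the vectors $f^dv$ have distinct generalized eigenvalues. Thus $f^dv=0$ for large $d$, and each $f_i$ is locally nilpotent.

These two nilpotence properties are the hypotheses of the complete reducibility theorem [Ka, Theorem 10.7(a)]. It gives the decomposition for the Laurent polynomial subalgebra. Since every vector is killed by some $\mathfrak l_n$, this is also a decomposition of $\hat{\mathfrak l}$-modules. ∎

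Take $p_1,\dots,p_a$ as in Theorem 1(a), and let $\hat{\mathfrak l}$ be attached to these points. Put
$$U=\Sigma\setminus\Gamma\vec q,\qquad \mathfrak a=\mathfrak g[U\setminus\Gamma\vec p]^\Gamma,\qquad \mathcal H=\mathcal H(\vec\lambda).$$
Let $\mathfrak a_n\subset\mathfrak a$ be the preimage of $\mathfrak l_n$. Since $U$ is affine and taking $\Gamma$-invariants is exact, $\mathfrak a/\mathfrak a_n\cong\mathfrak l/\mathfrak l_n$.

Let $\hat{\mathfrak a}$ be the central extension pulled back from $\hat{\mathfrak l}$. By the residue theorem it acts on $\mathcal H$ with level $-c$, and hence on the full dual $\mathcal H^*$ with level $c$. Define
$$M_n=(\mathcal H/\mathfrak a_n\mathcal H)^*,\qquad M=\textstyle\bigcup_nM_n\subset\mathcal H^* .$$
An element of $\mathfrak a$ with poles of order at most $k$ at $\vec p$ maps $M_n$ into $M_{n+k+1}$. So $M$ is an $\hat{\mathfrak a}$-module. The action extends to $\hat{\mathfrak l}$: an element of $\mathfrak l$ acts on $M_n$ as any element of $\mathfrak a$ congruent to it modulo $\mathfrak l_n$. Then $M_n$ is the subspace killed by $\mathfrak l_n$.

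Each $M_n$ is finite-dimensional, by the argument of [HK1, Lemma 3.7] and [Ku, Lemma 10.2.2], which we recall. In the sum of the loop algebras at $\vec q$, the sum of $\mathfrak a_n$ and the regular loops has finite codimension, because $H^1(\Sigma,\mathcal O(-n\,\Gamma\vec p))$ is finite-dimensional. A derived Kac–Moody algebra is spanned by elements acting locally finitely on $\mathcal H$, since their span contains $e_i,f_i$ and is stable under $\exp(\mathbb C\operatorname{ad}e_i)$ and $\exp(\mathbb C\operatorname{ad}f_i)$. Choose such elements $u_1,\dots,u_k$ spanning a complement. By the Poincaré–Birkhoff–Witt theorem, the finite-dimensional space $\mathbb C[u_1]\cdots\mathbb C[u_k]V(\vec\lambda)$ maps onto $\mathcal H/\mathfrak a_n\mathcal H$.

Lemma 2.1 now gives $M=\bigoplus_{\vec\mu}B_{\vec\mu}\otimes\mathcal H(\vec\mu)$, where $\mu_j\in D_{c,p_j}$. Every $\hat{\mathfrak a}$-map $\mathcal H(\vec\mu)\to\mathcal H^*$ lands in $M$ and is $\hat{\mathfrak l}$-linear. Hence $B_{\vec\mu}=\mathcal V_\Sigma^\dagger((\vec q,\vec p),(\vec\lambda,\vec\mu))$. Taking $\mathfrak l_1$-invariants, we find that $\Psi\otimes v\mapsto\Psi(\,\cdot\otimes v)$ is an isomorphism of $\mathfrak a_0/\mathfrak a_1$-modules
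$$\bigoplus_{\vec\mu}\mathcal V_\Sigma^\dagger\big((\vec q,\vec p),(\vec\lambda,\vec\mu)\big)\otimes V(\vec\mu)\ \cong\ M_1.\tag{2.1}$$

**Proof of (a).** The dual of the source is $\operatorname{Hom}_{\mathfrak a_0/\mathfrak a_1}(V(\vec\mu),M_1)$. Apply (2.1) and Schur's lemma.

**Proof of (b).** Apply (2.1) to $\Sigma'$ with $\vec p=(r',r'')$. These points lie in distinct orbits because $\Gamma_r$ preserves the branches. The algebra $\mathfrak g[\Sigma\setminus\Gamma\vec q]^\Gamma$ is the preimage in $\mathfrak a_0$ of the diagonal of $\mathfrak a_0/\mathfrak a_1=\mathfrak g^{\Gamma_r}\oplus\mathfrak g^{\Gamma_r}$. So $\mathcal V_\Sigma^\dagger(\vec q,\vec\lambda)$ is the space of diagonal invariants in $M_1$.

The module $V(\mu')\otimes V(\mu)$ has nonzero invariants only if $\mu'=\mu^*$, and they are then spanned by the identity tensor $I_\mu$. Also $\mu\in D_{c,r''}$ if and only if $\mu^*\in D_{c,r'}$, by [HK1, Lemma 5.3], which involves only the cyclic group $\Gamma_r$. Thus $(\Psi_\mu)\mapsto\sum_\mu\Psi_\mu(\,\cdot\otimes I_\mu)$ is an isomorphism. It is the dual of the factorization map.

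**Proof of (c).** In [HK1, §8] the Borel hypothesis enters only through the factorization theorem, in the proof of Theorem 8.6. Theorems 7.8 and 7.10 and Lemmas 8.3–8.5 there do not use it. With (b) in its place, the proof of [HK1, Theorem 8.9] applies unchanged. ∎

## 3. Known facts about parahoric torsors

Let $\mathcal G$ and $S$ be as in §1.3, and let $\mathrm{Fl}_x$ be the affine flag variety of $\mathcal G$ at $x$. If $\mathcal G$ is Iwahori at $x$, then $\mathrm{Fl}_x$ contains a Schubert line $\mathbb P^1_{x,i}$ for each node $i$ of the affine Dynkin diagram. Line bundles on $\mathrm{Fl}_x$ correspond to integral affine weights $\Lambda$, the degree on $\mathbb P^1_{x,i}$ being $\Lambda(\alpha_i^\vee)$. For a general parahoric one keeps the weights that vanish on the coroots of its Levi factor. The weights of level $0$ are the characters of the fibre $\mathcal G_x$. See [PR1, §10] and [PR2].

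We use the following results.

**(P1)** The stack $\mathrm{Bun}_{\mathcal G}$ is smooth and connected. For any nonempty finite set $S'$, the map $\prod_{x\in S'}\mathrm{Fl}_x\to\mathrm{Bun}_{\mathcal G}$ is an étale-locally trivial torsor under $\mathcal G(X\setminus S')$ [He1].

**(P2)** Shrinking $\mathcal G$ to an Iwahori group at finitely many points gives a fibration over $\mathrm{Bun}_{\mathcal G}$ in finite-dimensional flag varieties. Pullback along it preserves the cohomology of vector bundles.

**(P3)** The map $L\mapsto(\Lambda_x)_{x\in S}$ identifies $\operatorname{Pic}\mathrm{Bun}_{\mathcal G}$ with the group of tuples having a common level.

In (P3), injectivity is [DH, §2.2], and the level is independent of $x$ by [Zh, Proposition 4.1]. Surjectivity in the Iwahori case is [DH, Theorem D] together with [He1, Theorem 3]. The general case follows because a line bundle that is trivial on the fibres in (P2) descends; see also [BP].

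**(P4)** If all $\Lambda_x$ are dominant, pullback to $\prod_{x\in S}\mathrm{Fl}_x$ gives $H^0(L)\cong\operatorname{Hom}_{\mathfrak g_{\rm out}}(\bigotimes_x\mathcal H(\Lambda_x),\mathbb C)$. The algebra $\mathfrak g_{\rm out}$ is perfect, so its lift to the central extension is unique [DH, Theorem 2.2.4 and §4.2].

## 4. The vanishing theorem

**Proposition 4.1.** *If all $\Lambda_x$ are dominant, then $H^i(\mathrm{Bun}_{\mathcal G},L)=0$ for $i>0$.*

We add many marked points, so that the non-stable locus has large codimension, and then apply a Kodaira-type theorem on a projective moduli space.

Several ingredients have precedents in the untwisted case. Passing to the semistable locus is the method of [T3]. Kumar and Narasimhan [KN] combine Boutot's theorem with Grauert–Riemenschneider vanishing. Auxiliary marked points are used in [SZ]. The description by equivariant bundles goes back to [BS].

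### 4.1. Auxiliary points

Let $L$ have level $c\ge0$. Add $N$ *auxiliary points* to $S$, and shrink $\mathcal G$ to a group scheme $\mathcal I$ that is Iwahori at every point of the enlarged set $S$. By (P2) we may work on $\mathcal B=\mathrm{Bun}_{\mathcal I}$. At an auxiliary point, $L$ has degree $c$ on $\mathbb P^1_{x,o}$ and degree $0$ on the other lines.

Let $\omega$ be the canonical bundle of $\mathcal B$, and put $A=L\otimes\omega^{-1}$. Enlarging the Iwahori group at $x$ to the $i$-th minimal parahoric gives a $\mathbb P^1$-fibration with fibre $\mathbb P^1_{x,i}$. So $\omega$ has degree $-2$ on this line, and
$$a_{x,i}:=\deg A|_{\mathbb P^1_{x,i}}=\Lambda_x(\alpha_i^\vee)+2>0 .$$

### 4.2. A cover adapted to $A$

Fix $x\in S$, with local parameter $u$. The loop group at $x$ is $G((t))^\tau$, where $\tau$ is a diagram automorphism of order $r$ and $t^r=u$. We choose this identification so that $\mathcal I(\hat{\mathcal O}_x)$ is the standard Iwahori subgroup.

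For a rational element $\xi\in\mathfrak h^\tau$, put $b_i=\alpha_i(\xi)$ for $i\ne o$, and $b_o=1/r-\theta_0(\xi)$. Here $\theta_0$, defined in [HK1, §2], is a positive combination of the simple roots $\alpha_i$ of $\mathfrak g^\tau$. So we can choose $\xi=\xi_x$ such that
$$b_i\,\kappa(h_i,h_i)=\rho_x\,a_{x,i}\quad\text{for all }i,\tag{4.1}$$
where $\kappa$ is the Killing form and $\rho_x>0$ is rational.

Let $m$ be sufficiently divisible and let $z^m=u$. Conjugation by $z^{m\xi}$ identifies $G((t))^\tau$ with $G((z))^\sigma$, where $\sigma=\tau\operatorname{Ad}(e^{2\pi\sqrt{-1}\,\xi})$. The integers of §1.4 are then $s_i=mb_i$ [Ka, Theorem 8.5]. They are all positive. Hence the connected group $G^\sigma$ is a torus, and the Iwahori subgroup becomes $G[[z]]^\sigma$.

At an auxiliary point, $\tau=1$ and $\xi$ depends only on $G$ and $c$. There $\sigma$ is inner, $\mathfrak g^\sigma=\mathfrak h$, and **the order $m_0$ of $\sigma$ is independent of $N$**. Put
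$$d=\lfloor N/m_0\rfloor-1,$$
and take $N$ so large that $d\ge2$.

Choose a connected Galois cover $\pi:Y\to X$, with group $\Delta$, such that $Y$ has genus at least $2$, splits the generic fibre of $\mathcal I$, and has sufficiently divisible ramification indices over $S$. We allow it to ramify elsewhere too. Glue $\pi^*\mathcal I$ on $Y\setminus\pi^{-1}S$ to the constant group $G$ on the formal discs over $S$, using the identifications above and their $\Delta$-translates. This gives a $\Delta$-equivariant semisimple group scheme $\mathcal J$ on $Y$ with $(\pi_*\mathcal J)^\Delta=\mathcal I$.

The group $\mathcal J$ is the twist of $G$ by a $G_{\rm ad}$-bundle. The obstruction to lifting that bundle to $G$ lies in $H^2(Y,Z(G))$, and it vanishes on any cover of degree divisible by $|Z(G)|$. After enlarging $Y$ we therefore have an equivalence $\mathrm{Bun}_{\mathcal J}\cong\mathrm{Bun}_G(Y)$ that preserves adjoint bundles.

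Pullback and extension of structure group send an $\mathcal I$-torsor $E$ to a $\Delta$-equivariant $\mathcal J$-torsor $E_Y$. This identifies $\mathcal B$ with a connected component of the stack of equivariant $\mathcal J$-torsors [BS, Da]. The component consists of the torsors $Q$ whose fibres $Q_y$ all have $\Delta_y$-fixed points, and the inverse is $Q\mapsto(\pi_*Q)^\Delta$. The tangent space of $\mathcal B$ at $E$ is $H^1(Y,\operatorname{ad}E_Y)^\Delta$.

Let $f:\mathcal B\to\mathrm{Bun}_{\mathcal J}$ be the map $E\mapsto E_Y$. Let $\Theta$ be the line bundle on $\mathrm{Bun}_{\mathcal J}$ with fibre $\det R\Gamma(Y,\operatorname{ad}Q)^{-1}$ at $Q$.

**Lemma 4.2.** *A positive power of $A$ is isomorphic to a positive power of $f^*\Theta$.*

*Proof.* The line $\mathbb P^1_{x,i}$ is an orbit of the group $SL_2$ with Lie algebra generated by $x_iz^{s_i}$ and $y_iz^{-s_i}$. On it, $f^*\Theta$ is a tensor product of relative determinants of lattices, one for each of the $|\Delta|/m$ points over $x$.

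Let $\mathfrak g_k$ be the $k$-eigenspace of $\operatorname{ad}h_i$. At the two torus-fixed points of the line, the lattices are $\mathfrak g[[z]]$ and $\bigoplus_kz^{ks_i}\mathfrak g_k[[z]]$. The torus weights on their determinants differ by
$$\sum_ks_ik^2\dim\mathfrak g_k=s_i\,\kappa(h_i,h_i).$$
The tangent weights of the line are $\pm2$, and $\Theta$ is ample on the affine Grassmannian. Therefore
$$\deg f^*\Theta|_{\mathbb P^1_{x,i}}=\frac{|\Delta|}{2m}\,s_i\,\kappa(h_i,h_i).\tag{4.2}$$

By (4.1), the weight of $f^*\Theta$ at $x$ is $|\Delta|\rho_x/2$ times that of $A$. Both bundles have levels independent of $x$, so $\rho_x$ is independent of $x$. The injectivity in (P3) finishes the proof. ∎

### 4.3. Codimension estimates

**Lemma 4.3.** *Let $\mathcal N\ne0$ be a $\Delta$-equivariant quotient bundle of $\operatorname{ad}E_Y$ of degree at most $0$. Suppose that $\mathcal N_y^{\Delta_y}=0$ for every $y$ over an auxiliary point. Then $\dim H^1(Y,\mathcal N)^\Delta\ge d$.*

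*Proof.* Let $k$ be the rank of $\mathcal N$, and put $\mathcal N_0=(\pi_*\mathcal N)^\Delta$. Let $y$ lie over an auxiliary point, with ramification index $m$. The eigenvalues of a generator of $\Delta_y$ on $\mathcal N_y$ are nontrivial $m_0$-th roots of unity. So $\pi^*\mathcal N_0\subset\mathcal N$ has colength at least $km/m_0$ at $y$.

There are $|\Delta|/m$ such points over each auxiliary point. Hence $\deg\mathcal N_0\le-kN/m_0$. Riemann–Roch gives $h^1(\mathcal N_0)\ge k(N/m_0-1)\ge d$. ∎

Call $E$ *special* if $\operatorname{ad}E_Y$ has a $\Delta$-stable subbundle $\mathfrak p$ of proper parabolic subalgebras with $\deg(\operatorname{ad}E_Y/\mathfrak p)\le0$.

**Lemma 4.4.** *A closed substack of $\mathcal B$ all of whose $\mathbb C$-points are special has codimension at least $d$.*

*Proof.* Over an auxiliary point, $\sigma$ is conjugation by a regular semisimple element. If this element normalizes a parabolic subgroup, it lies in a maximal torus of that subgroup. So $\mathfrak p_y\supset\mathfrak g^\sigma$, and Lemma 4.3 applies to $\mathcal N=\operatorname{ad}E_Y/\mathfrak p$.

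Over a smooth chart of $\mathcal B$ of finite type, the pairs $(E,\mathfrak p)$ are parametrized by countably many schemes of finite type, locally closed in a relative Quot scheme. If $\mathfrak p$ extends along a first-order deformation of $E$, then that deformation lies in the kernel of the surjection
$$H^1(Y,\operatorname{ad}E_Y)^\Delta\to H^1(Y,\mathcal N)^\Delta .$$
So the differential of $(E,\mathfrak p)\mapsto E$ has corank at least $d$ everywhere. By generic smoothness, the image of each parameter scheme has codimension at least $d$. A complex variety is not a countable union of constructible subsets of smaller dimension, and the lemma follows. ∎

Let $\mathcal U\subset\mathcal B$ be the open substack where $\operatorname{ad}E_Y$ is semistable. If $\operatorname{ad}E_Y$ is unstable, the part of its Harder–Narasimhan filtration with slopes $\ge0$ is a bundle of proper parabolic subalgebras [AB, §10]. It is $\Delta$-stable by uniqueness, so $E$ is special. Thus $\mathcal B\setminus\mathcal U$ has codimension at least $d$. Since $\mathcal B$ is smooth, local cohomology gives
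$$H^i(\mathcal B,L)=H^i(\mathcal U,L)\qquad\text{for }i\le d-2.\tag{4.3}$$

### 4.4. The moduli space

**Lemma 4.5.** *We have $\mathcal U=[R_0/K]$, with $R_0$ a smooth irreducible variety and $K$ reductive. There is a projective good quotient $M=R_0/\!/K$, and a positive power of $A$ is the pullback of an ample line bundle on $M$.*

*Proof.* The stack of semistable $G$-bundles on $Y$ has a projective good moduli space $M_Y$, and a power of $\Theta$ descends to an ample bundle on it [Ra, KN].

Choose a $\Delta$-equivariant faithful representation $\mathcal W$ of $\mathcal J$, for example the sum of the translates of one faithful representation. Twist it by an equivariant ample line bundle so that, for every semistable $Q$, the associated bundle $\mathcal W_Q$ is globally generated and has $H^1=0$.

Let $R$ classify semistable $\mathcal J$-torsors $Q$ with a basis of $H^0(\mathcal W_Q)\cong\mathbb C^n$. These objects have no automorphisms, so $R$ is a smooth algebraic space. It is cohomologically affine over $M_Y$, hence affine over $M_Y$ by Serre's criterion. Also $R/\!/GL_n=M_Y$. The group $\Delta$ acts on $R$, commuting with $GL_n$.

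An equivariant structure on $Q$ gives a representation $\varrho$ of $\Delta$ on $H^0(\mathcal W_Q)$. Its isomorphism class is constant on $\mathcal U$. Equivariant torsors with a basis realizing $\varrho$ are exactly the points of $R$ fixed by the graph $\Delta_\varrho\subset GL_n\times\Delta$. So $\mathcal U=[R_0/K]$, where $K$ is the (connected) centralizer of $\varrho$ and $R_0$ is a component of the smooth scheme $R^{\Delta_\varrho}$.

Luna's theorem [Lu] says that if $H\subset H'$ are reductive and $H'$ acts on an affine variety $W$, then $W^H/\!/N_{H'}(H)\to W/\!/H'$ is finite. Apply it to $\Delta_\varrho\subset GL_n\times\Delta$, over the $\Delta$-stable affine open subsets of $M_Y$. Since $K$ has finite index in the normalizer, $M\to M_Y$ is finite. Now use Lemma 4.2. ∎

Write $q:\mathcal U\to M$ for the quotient map. Let $Z$ be the finite group of $\Delta$-invariant sections of the centre of $\mathcal J$. It is contained in every $\operatorname{Aut}E$.

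**Lemma 4.6.** *There is a smooth open subset $M^\circ\subset M$ such that $\mathcal U^\circ=q^{-1}M^\circ$ is a $Z$-gerbe over $M^\circ$, and $\mathcal U\setminus\mathcal U^\circ$ has codimension at least $2$.*

*Proof.* The points of $R_0$ with closed orbit and finite stabilizer form a saturated open subset. Call them stable.

Suppose that $E\in\mathcal U$ is not stable. By the Hilbert–Mumford criterion, a nontrivial one-parameter subgroup of $K$ degenerates it to some $E'\in\mathcal U$. The Rees construction gives a $\Delta$-stable filtration of $\operatorname{ad}E_Y$ whose graded pieces are the weight subbundles of $\operatorname{ad}E'_Y$. The part of weight $\ge0$ is a bundle of proper parabolic subalgebras; see [He2, §1]. The weight subbundles have degree $0$, because they are direct summands of a semistable bundle of degree $0$. So $E$ is special. By Lemma 4.4, the non-stable locus has codimension at least $d$.

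Near a stable $E$, Luna's slice theorem models $q$ étale-locally on $[V/F]\to V/F$. Here $F=\operatorname{Aut}E$ is finite and $V=H^1(Y,\operatorname{ad}E_Y)^\Delta$. The subgroup $Z$ acts trivially on $V$.

For $\gamma\in F\setminus Z$, let $\mathcal N\ne0$ be the sum of the eigenbundles of $\gamma$ on $\operatorname{ad}E_Y$ with eigenvalue different from $1$. It is self-dual under the Killing form, so it has degree $0$. Over an auxiliary point, $\gamma$ lies in the torus $G^\sigma$ and acts trivially on $\mathfrak g^\sigma$. Hence Lemma 4.3 applies, and
$$\operatorname{codim}V^\gamma=\dim H^1(Y,\mathcal N)^\Delta\ge d.$$
So we may take $\mathcal U^\circ$ to be the locus of stable $E$ with $\operatorname{Aut}E=Z$. ∎

### 4.5. Proof of Proposition 4.1

We show that $H^i(\mathcal U,L)=H^i(M,q_*L)$ vanishes for $i>0$. Let $j:M^\circ\to M$ be the inclusion. By Lemma 4.6 and the smoothness of $\mathcal U$, every line bundle $B$ on $\mathcal U$ satisfies
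$$q_*B=j_*j^*q_*B.\tag{4.4}$$
On $\mathcal U^\circ$ we have $\omega=q^*\omega_{M^\circ}$. If $Z$ acts nontrivially on $L$, then $q_*L=0$ by (4.4), and we are done. Otherwise $A$ descends to a line bundle $A^\circ$ on $M^\circ$. Put
$$W=\operatorname{Spec}_M\bigoplus_{k\ge0}q_*A^k .$$

The variety $W$ is a good quotient of the total space of a line bundle over $R_0$. So it is normal with rational singularities, by Boutot's theorem [Bo].

The part of $W$ over $M\setminus M^\circ$ has codimension at least $2$, because its preimage in that total space does. The part over $M^\circ$ is the total space of $(A^\circ)^{-1}$, whose canonical sheaf pushes forward to $\bigoplus_{k\ge1}\omega_{M^\circ}\otimes(A^\circ)^k$. Since $\omega_W$ is reflexive, (4.4) gives
$$H^i(W,\omega_W)=\bigoplus_{k\ge1}H^i\big(M,q_*(\omega\otimes A^k)\big).\tag{4.5}$$

By Lemma 4.5, $W$ is finite over the total space of the dual of an ample line bundle on $M$. Hence $W$ is proper and generically finite over an affine cone. Let $\widetilde W\to W$ be a resolution. Grauert–Riemenschneider vanishing gives $H^i(\widetilde W,\omega_{\widetilde W})=0$ for $i>0$. As $W$ has rational singularities, $H^i(W,\omega_W)=0$ too.

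The summand $k=1$ of (4.5) is $H^i(M,q_*L)$. By (4.3), $H^i(\mathrm{Bun}_{\mathcal G},L)=0$ for $0<i\le d-2$. Finally, $d\to\infty$ as $N\to\infty$. ∎

**Remark 4.7.** The image of $\mathcal U$ in $\mathrm{Bun}_{\mathcal G}$ is a quasi-compact open substack whose complement has codimension at least $d$. So the cohomology of a direct sum of vector bundles, in any bounded range of degrees, can be computed on a quasi-compact open substack. In particular it commutes with direct sums and satisfies the Künneth formula.

## 5. Proof of Theorem 2

We use Demazure's argument [De]. By (P2), assume that $\mathcal G$ is Iwahori along $S$. Write $L(\Lambda)$ for the line bundle with weights $\Lambda=(\Lambda_x)$.

Fix $x$ and $i$, and let $p$ be the $\mathbb P^1$-fibration with fibre $\mathbb P^1_{x,i}$. Its relative canonical bundle $\omega_p$ has weight $-\alpha_i$ at $x$ and weight $0$ elsewhere. In characteristic zero, a line bundle $B$ of fibre degree $n\ge0$ satisfies $R^1p_*(B\otimes\omega_p^{n+1})\cong p_*B$. Let $r_i$ be the simple reflection, acting on the weight at $x$. The Leray spectral sequence gives two rules.

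1. If $\Lambda_x(\alpha_i^\vee)=-1$, then $H^*(L(\Lambda))=0$.
2. If $\Lambda_x(\alpha_i^\vee)\le-2$, then $H^k(L(\Lambda))\cong H^{k-1}(L(r_i\cdot\Lambda))$ for all $k$.

Suppose that all the $w_x$ exist. Then each $\Lambda_x+\rho$ is regular and is negative on exactly $\ell(w_x)$ positive real coroots. Each use of rule 2 lowers one of these numbers by one. After $\sum_x\ell(w_x)$ steps we reach the dominant tuple $(w_x\cdot\Lambda_x)$. Proposition 4.1 and (P4) give the result.

Suppose instead that some $w_x$ does not exist, so that we never reach a dominant tuple. Either rule 1 eventually applies, or rule 2 applies indefinitely and identifies each $H^k$ with a cohomology group in negative degree. In both cases all cohomology vanishes. ∎

## 6. Proof of Theorem 3

We treat the nodes by the Peter–Weyl theorem, as Teleman does in the untwisted case [T2]. To lighten notation, suppose that there is one orbit of nodes, $\Gamma r$. For several orbits, take products of the groups below. For a smooth curve, omit the data at $r$.

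Let $\Sigma'$ be the normalization. Put $G_r=G^{\Gamma_r}$, a connected reductive group with maximal torus $T_r$. The stack $\mathrm{Parbun}(\Sigma')$ is a product of stacks $\mathrm{Bun}_{\mathcal G}$, one for each component of $\Sigma'/\Gamma$. It carries two $G_r$-torsors, namely the fixed points in the fibres at $r'$ and $r''$. The stack $\mathrm{Parbun}(\Sigma)$ classifies isomorphisms between them.

**The line bundle.** Let $\mathcal F\to\mathrm{Parbun}(\Sigma')$ classify Borel reductions of these two torsors. Suppose that $\hat\nu'$ and $\hat\nu''$ are integral. By (P3) and $(*)$, there is a line bundle $L(\nu',\nu'')$ on $\mathcal F$ with weights $\hat\lambda_i$ at $q_i$, $\hat\nu'$ at $r'$, $\hat\nu''$ at $r''$, and $\hat0$ elsewhere.

The allowed $\nu'$ form a coset of $X^*(T_r)$, and so do the allowed $\nu''$. Translating them by characters $(\chi',\chi'')$ tensors $L(\nu',\nu'')$ with the associated line bundle $\mathcal O(\chi',\chi'')$.

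The weight $\hat0$ need not be integral at $r'$ and $r''$, so we pass to a gerbe. Fix $\mu_0\in D_{c,r''}$, which is nonempty by [HK1, Lemma 2.3]. Then $\mu_0^*\in D_{c,r'}$. The weight $\mu_0$ is rational and is integral on the coroots of $G_r$. So there is a central isogeny $\widetilde G\to G_r$, with kernel $Z_r$, such that $\mu_0$ is a character of the maximal torus of $\widetilde G$.

Let $\mathcal P'\to\mathrm{Parbun}(\Sigma')$ be the $Z_r^2$-gerbe of lifts of both torsors to $\widetilde G$. Let $\gamma:\mathcal P\to\mathcal P'$ classify isomorphisms between the two lifts. Then $\mathcal P$ is a $Z_r$-gerbe over $\mathrm{Parbun}(\Sigma)$.

On the pullback of $\mathcal F$ to $\mathcal P'$, the bundle $L(\mu_0^*,\mu_0)\otimes\mathcal O(-\mu_0^*,-\mu_0)$ is trivial along the flag varieties. It descends to a line bundle $L'$ on $\mathcal P'$, independent of $\mu_0$. The group $Z_r$ acts trivially on $\gamma^*L'$, because $\mu_0^*+\mu_0$ lies in the root lattice. So $\gamma^*L'$ descends to $\mathrm{Parbun}(\Sigma)$. We define $\mathfrak L(c,\vec\lambda)$ to be this descent.

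Suppose that $\Sigma$ is smooth and $|\Gamma|$ divides $c$. By the proof of [HK1, Theorem 10.7], the bundle of Hong and Kumar is the pullback of the bundle of level $c/|\Gamma|$ on $\mathrm{Bun}_G(\Sigma)$, twisted by the characters $\lambda_i$. The computation (4.2), with $\langle h_i,h_i\rangle=2\langle x_i,y_i\rangle$, shows that this pullback has weight $\hat0$ at every point. So the two definitions agree, by (P3).

**Its cohomology.** The map $\gamma$ is affine. By the Peter–Weyl theorem, $\gamma_*\mathcal O$ is the sum, over the dominant weights $\mu$ of $\widetilde G$, of the bundles associated with $V(\mu^*)^*\otimes V(\mu)^*$. By the Borel–Weil–Bott theorem for $\widetilde G$, the $\mu$-th summand is the derived direct image of $\mathcal O(\mu^*,\mu)$.

Tensor this summand with $L'$. If $\mu-\mu_0\notin X^*(T_r)$, then $Z_r^2$ acts on the result by a nontrivial character, and its cohomology vanishes. Using Remark 4.7, we obtain
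$$H^*\big(\mathrm{Parbun}(\Sigma),\mathfrak L(c,\vec\lambda)\big)=\bigoplus_\mu H^*\big(\mathcal F,L(\mu^*,\mu)\big),$$
where $\mu$ runs over the $G_r$-dominant weights with $\hat\mu$ integral.

By Theorem 2, a summand vanishes unless $\hat\mu=w\cdot\hat\nu$ for some $\nu\in D_{c,r''}$ and some $w$ in the affine Weyl group $W_{\rm aff}$. The pair $(w,\nu)$ is then unique. The weight $\mu$ is $G_r$-dominant exactly when $w$ is a minimal length representative for $W(G_r)\backslash W_{\rm aff}$.

The isomorphism of affine algebras in [HK1, Lemma 5.3] matches $\mu$ and $\nu$ at $r''$ with $\mu^*$ and $\nu^*$ at $r'$. So the Weyl group element at $r'$ also has length $\ell(w)$. The summand therefore lies in degree $2\ell(w)$. By Theorem 2, and by Theorem 1(a) at the unmarked ramification points, it equals
$$\mathcal V^\dagger_{\Sigma'}\big((\vec q,r',r''),(\vec\lambda,\nu^*,\nu)\big).$$

For fixed $w$, the sum over $\nu$ is $\mathcal V^\dagger_\Sigma(\vec q,\vec\lambda)$ by Theorem 1(b). Finally, the elements $w$ index the Schubert cells of $G((z))^{\Gamma_r}/G[[z]]^{\Gamma_r}$, and the cell of $w$ has complex dimension $\ell(w)$. ∎

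## 7. Proof of Theorem 4

We use a van Est argument, following [T2]. Let $T\subset B_0\subset G^\sigma$ be the chosen maximal torus and Borel subgroup, and let $\mathfrak n_0$ be the nilradical of $\operatorname{Lie}B_0$. On $X=\mathbb P^1/\langle\sigma\rangle$, take the $\sigma$-invariant Weil restriction of $G$. Use $B_0$ to shrink it to a group scheme $\mathcal I$ that is Iwahori at $0$ and $\infty$.

On $\mathrm{Bun}_{\mathcal I}$, let $\mathcal E$ be the tensor product of the line bundle $L(\hat\lambda,\hat\nu)$ with the bundles associated with the $V(\mu_j)^*$ at the points $z_j$. It is the derived direct image of a dominant line bundle on the stack with Iwahori structure also at the $z_j$. By Proposition 4.1,
$$H^i(\mathrm{Bun}_{\mathcal I},\mathcal E)=0\qquad(i>0).\tag{7.1}$$

By (P1), $\mathrm{Bun}_{\mathcal I}=[\mathbf B\backslash\mathrm{Fl}_0]$, where
$$\mathbf B=\{g\in G[t^{-1}]^\sigma: g(\infty)\in B_0\}=T\ltimes\mathbf N .$$
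The Lie algebra of $\mathbf N$ is $\mathfrak n=\mathfrak n_0\ltimes\mathfrak u$, where $\mathfrak u=(t^{-1}\mathfrak g[t^{-1}])^\sigma$.

Put $H=\mathcal H(\lambda)\otimes\bigotimes_jV(\mu_j)_{z_j}$. By the Kumar–Mathieu theorem [Ku, Chapter 8], $\mathcal E$ has no higher cohomology on the Schubert varieties of $\mathrm{Fl}_0$, and
$$H^0(\mathrm{Fl}_0,\mathcal E)=(H\otimes\mathbb C_\nu)^*.$$
The action of $\operatorname{Lie}\mathbf B$ on this space is the natural one. Indeed, on $\mathrm{Fl}_0\times\mathrm{Fl}_\infty$, any two lifts of the action of $\mathfrak g[t^{\pm1}]^\sigma$ to the line bundle differ by a character, and this algebra is perfect. Restricting to the base point of $\mathrm{Fl}_\infty$ gives the claim.

**Step 1: replacing $\mathbf N$ by its formal group.** We regard ind-schemes and their quotients as étale stacks on affine schemes of finite type. Cohomology of vector bundles then satisfies descent along epimorphisms, and takes increasing unions to derived inverse limits.

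Let $\widehat{\mathbf N}$ be the completion of $\mathbf N$ at the identity, and put $\widehat{\mathbf B}=T\ltimes\widehat{\mathbf N}$. The group $\mathbf B$ is formally smooth, being the group of sections of a smooth group scheme over an affine curve. So $\widehat{\mathbf B}\backslash\mathbf B$ is the functor $\mathbf N_{\rm dR}:R\mapsto\mathbf N(R_{\rm red})$. Consequently
$$[\widehat{\mathbf B}\backslash\mathrm{Fl}_0]\to[\mathbf B\backslash\mathrm{Fl}_0]\tag{7.2}$$
is étale-locally a product with $\mathbf N_{\rm dR}$.

Conjugation by a regular dominant cocharacter of $T$, combined with a high power of loop rotation, contracts $\mathbf N$ to the identity. Choose a matrix embedding of $G$ and bound the degree in $t^{-1}$. This writes $\mathbf N$ as an increasing union of closed subschemes $N_k$ of affine spaces. Each $N_k$ contains the origin and is defined by an ideal that is homogeneous for positive weights.

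By [Gr], the cohomology of $\mathcal O$ on $\operatorname{Spec}R\times(N_k)_{\rm dR}$ is computed by the de Rham complex over $R$ of the ambient affine space, completed along $N_k$. Contraction with the Euler field, divided by the weight, preserves the powers of the homogeneous ideal. It therefore extends to the completion and gives a homotopy retraction of this complex onto $R$.

Pass to the limit over $k$ and apply descent. It follows that pullback along (7.2) preserves the cohomology of $\mathcal E$.

**Step 2: the bar complex.** The Čech nerve of $[T\backslash\mathrm{Fl}_0]\to[\widehat{\mathbf B}\backslash\mathrm{Fl}_0]$ has terms $[T\backslash(\widehat{\mathbf N}^p\times\mathrm{Fl}_0)]$. Exhaust $\widehat{\mathbf N}^p\times\mathrm{Fl}_0$ by products of finite $T$-stable schemes with Schubert varieties. On each of these, $\mathcal E$ has finite-dimensional $H^0$ and no higher cohomology. So no higher inverse limits occur.

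In characteristic zero, the distribution algebra of $\widehat{\mathbf N}$ is $U(\mathfrak n)$. The Čech complex therefore has terms
$$\operatorname{Hom}_T\big(U(\mathfrak n)^{\otimes p}\otimes H\otimes\mathbb C_\nu,\ \mathbb C\big).$$
It is the dual of the weight zero part of the bar complex. By (7.1) and Step 1, the weight $-\nu$ does not occur in $H_i(\mathfrak n,H)$ for $i>0$.

**Step 3: Kostant's theorem.** Consider the Hochschild–Serre spectral sequence
$$H_p(\mathfrak n_0,H_q(\mathfrak u,H))\Rightarrow H_{p+q}(\mathfrak n,H).$$
Each $H_q(\mathfrak u,H)$ is a direct sum of finite-dimensional irreducible $\mathfrak g^\sigma$-modules $V(\eta)^*$. By Kostant's theorem, the weights of $H_p(\mathfrak n_0,V(\eta)^*)$ are the $-(w\cdot\eta)$ with $w\in W(G^\sigma)$ of length $p$.

Since $\nu$ is dominant, the weight $-\nu$ occurs only for $p=0$ and $\eta=\nu$. So the $(-\nu)$-weight space of $H_i(\mathfrak n,H)$ is the multiplicity space of $V(\nu)^*$ in $H_i(\mathfrak u,H)$. By Step 2 it vanishes for $i>0$. As $\mathfrak u$ acts trivially on $V(\nu)_\infty$, this is the assertion. ∎

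## References

[AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. A 308 (1983).

[BF] P. Belkale, N. Fakhruddin, *Triviality properties of principal bundles on singular curves*, Algebr. Geom. 6 (2019).

[Bo] J.-F. Boutot, *Singularités rationnelles et quotients par les groupes réductifs*, Invent. Math. 88 (1987).

[BP] V. Balaji, Y. Pandey, *Conformal blocks, parahoric torsors and Borel–Weil–Bott*, arXiv:2506.17573.

[BS] V. Balaji, C. S. Seshadri, *Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface*, J. Algebraic Geom. 24 (2015).

[Da] C. Damiolini, *On equivariant bundles and their moduli spaces*, C. R. Math. 362 (2024).

[De] M. Demazure, *A very simple proof of Bott's theorem*, Invent. Math. 33 (1976).

[DH] C. Damiolini, J. Hong, with an appendix by S. Gao, *Line bundles on the moduli stack of parahoric bundles*, arXiv:2412.08826.

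[DM] T. Deshpande, S. Mukhopadhyay, *Crossed modular categories and the Verlinde formula for twisted conformal blocks*, arXiv:1909.10799.

[Gr] A. Grothendieck, *Crystals and the de Rham cohomology of schemes*, in Dix exposés sur la cohomologie des schémas, 1968.

[He1] J. Heinloth, *Uniformization of $\mathcal G$-bundles*, Math. Ann. 347 (2010).

[He2] J. Heinloth, *Hilbert–Mumford stability on algebraic stacks and applications to $\mathcal G$-bundles on curves*, Épijournal Géom. Algébrique 1 (2017).

[HK1] J. Hong, S. Kumar, *Conformal blocks for Galois covers of algebraic curves*, Compos. Math. 159 (2023); arXiv:1807.00118.

[HK2] J. Hong, S. Kumar, *Twisted conformal blocks and their dimension*, Math. Z. 306 (2024).

[HK3] J. Hong, S. Kumar, *Lie algebra cohomology of the positive part of twisted affine Lie algebras*, arXiv:2302.11105.

[Ka] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge, 1990.

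[KN] S. Kumar, M. S. Narasimhan, *Picard group of the moduli spaces of $G$-bundles*, Math. Ann. 308 (1997).

[Ku] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Birkhäuser, 2002.

[Lu] D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975).

[PR1] G. Pappas, M. Rapoport, *Twisted loop groups and their affine flag varieties*, Adv. Math. 219 (2008).

[PR2] G. Pappas, M. Rapoport, *Some questions about $\mathcal G$-bundles on curves*, Adv. Stud. Pure Math. 58 (2010).

[Ra] A. Ramanathan, *Moduli for principal bundles over algebraic curves I, II*, Proc. Indian Acad. Sci. Math. Sci. 106 (1996).

[SZ] X. Sun, M. Zhou, *A finite dimensional proof of Verlinde formula*, arXiv:2001.11647.

[T1] C. Teleman, *Lie algebra cohomology and the fusion rules*, Comm. Math. Phys. 173 (1995).

[T2] C. Teleman, *Borel–Weil–Bott theory on the moduli stack of $G$-bundles over a curve*, Invent. Math. 134 (1998).

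[T3] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000).

[TUY] A. Tsuchiya, K. Ueno, Y. Yamada, *Conformal field theory on universal family of stable curves with gauge symmetries*, Adv. Stud. Pure Math. 19 (1989).

[Zh] X. Zhu, *On the coherence conjecture of Pappas and Rapoport*, Ann. of Math. 180 (2014).
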